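\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newcommand{\p}{\partial}
\newcommand{\vr}{\vec{r}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\title[The Weyl problem in Riemannian manifolds]{The Weyl problem in Riemannian manifolds: openness in the uniform topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Weyl problem in an arbitrary three dimensional Riemannian manifold. We prove openness for perturbations of the metric which are small only at the level of distance functions, under a lower bound on the Gauss curvature that is essentially necessary. We also solve the degenerate problem $K\geq K_0$, $K\not\equiv K_0$, in every complete manifold of sectional curvature at most $K_0$.
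\end{abstract}
\maketitle

\section{Introduction}

In 1916 Weyl \cite{W} asked whether a metric of positive Gauss curvature on $\Sp$ is always induced by an embedding into $\mathbb{R}^3$, and he outlined a proof by the continuity method. His program was completed by Lewy \cite{L} for analytic metrics and by Nirenberg \cite{N1} for smooth ones. Alexandrov and Pogorelov reached the result through polyhedral approximation; see \cite{P}. When the curvature is only nonnegative, Guan--Li \cite{GLi} and Hong--Zuily \cite{HZ} obtained $C^{1,1}$ embeddings. The hyperbolic analogues are due to Chang--Xiao \cite{CX} and Lin--Wang \cite{LinW}.

General relativity calls for other ambient spaces. The Brown--York mass \cite{BY} compares a surface with its isometric image in $\mathbb{R}^3$. To measure mass relative to a black hole, one replaces $\mathbb{R}^3$ by a warped product
\begin{equation}\label{warp}
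\bar g=\frac{dr^2}{f^2(r)}+r^2dS_2^2 ,
\end{equation}
for instance the (AdS-)Schwarzschild space $f^2=1-m/r+\kappa r^2$. One then needs a convex isometric embedding which surrounds the horizon, as in the work of Lu--Miao \cite{LM}.

Two kinds of results are known in an ambient manifold $(N^3,\bar g)$ of variable curvature. The global ones go back to Pogorelov \cite[Chapter VI]{P}: if $N$ is complete with sectional curvature at most $K_0$, then every smooth metric on $\Sp$ with $K>K_0$ has an isometric immersion into $N$. Labourie \cite{La} gave a proof by pseudoholomorphic curves, and the regularity assumptions were lowered by Lu \cite{Lu}, S.~Li \cite{Li} and Li--Su \cite{LS}. In Schwarzschild space this curvature hypothesis forces the area to be smaller than that of the horizon, so it excludes every surface surrounding the horizon.

For such surfaces one uses local results. Li and Wang \cite[Theorem 1]{LW} proved the openness theorem: if $g$ is induced by a strictly convex embedding into a warped product, then so is every smooth metric sufficiently close to $g$ in $C^{2,\alpha}$. Nearly round metrics in Schwarzschild spaces of small mass had been treated by Cabrera Pacheco--Miao \cite{PM}. Openness in general ambient manifolds is a step of the continuity methods in \cite{P,La,Lu}. As far as we know, all these local results require at least two derivatives of the perturbation to be small.

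Our main result requires no smallness of derivatives, nor even of the tensor $\tilde g-g$. We call an immersion $\vr:\Sp\to N$ \emph{strictly convex} if its second fundamental form $h$ is positive definite for a choice of unit normal $\nu$. We write $\bar K(x)$ for the sectional curvature of $N$ on the plane $d\vr(T_x\Sp)$, $d_g$ for the distance function of $g$, and
$$\vr_\phi(x)=\exp_{\vr(x)}(\phi(x)\nu(x))$$
for the normal graph of a function $\phi$.

\begin{theo}\label{openness}
Let $\vr$ be a smooth strictly convex isometric immersion of $(\Sp,g)$ into a Riemannian $3$-manifold $N$. For any $\delta,\eta>0$ there is $\epsilon>0$ such that every smooth metric $\tilde g$ on $\Sp$ with
\begin{equation}\label{hyp}
\sup_{\Sp\times\Sp}|d_{\tilde g}-d_g|<\epsilon\qquad\text{and}\qquad K_{\tilde g}\geq \bar K+\delta
\end{equation}
has a smooth strictly convex isometric immersion into $N$. It has the form $\vr_\phi\circ\Psi$, where $\|\phi\|_{C^1}<\eta$ and $\Psi$ is a diffeomorphism of $\Sp$ moving each point less than $\eta$. If $\vr$ is an embedding, the new immersion can be taken to be an embedding.
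\end{theo}

Since $K_g=\bar K+\det h$, both conditions in \eqref{hyp} hold with $\delta=\frac12\min\det h$ when $\|\tilde g-g\|_{C^2}$ is small. Thus Theorem \ref{openness} contains the theorem of Li and Wang, together with its endpoint case $\alpha=0$. In general $K_{\tilde g}$ need not be close to $K_g$, and it may be arbitrarily large. The threshold $\bar K$ is optimal: by the Gauss equation, the metric of any convex immersion of the stated form satisfies $K_{\tilde g}\geq\bar K-C\eta$. For slices of a warped product we obtain the following.

\begin{coro}\label{slice}
Suppose that $f(r_0)>0$ in \eqref{warp}, and let $\delta>0$. There is $\epsilon>0$ with the following property. If $(\Sp,\tilde g)$ is smooth, has Gromov--Hausdorff distance less than $\epsilon$ from the round sphere of radius $r_0$, and satisfies
$$K_{\tilde g}\geq \frac{1-f^2(r_0)}{r_0^2}+\delta,$$
then it embeds isometrically as a strictly convex radial graph over the slice $r=r_0$. In (AdS-)Schwarzschild space the condition reads $K_{\tilde g}\geq m/r_0^3-\kappa+\delta$, and the surface surrounds the horizon.
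\end{coro}

The solutions in Theorem \ref{openness} are in general far from $\vr$ in $C^2$, so the contraction argument of \cite{N1,LW} does not reach them. The main new step is a stability estimate for convex graphs which are only $C^1$ close to $\vr$ (Proposition \ref{stab}). It confines the solutions along a path of metrics, and a degree argument then gives existence. In $\mathbb{R}^3$ the conclusion of Theorem \ref{openness} is classical, and the closest predecessor of our estimate is Volkov's stability theorem \cite{V} for Euclidean convex surfaces.

In the second part we allow equality in Pogorelov's curvature hypothesis.

\begin{theo}\label{existence}
Let $N$ be a complete Riemannian $3$-manifold with sectional curvature at most $K_0$. Let $g$ be a smooth metric on $\Sp$ with $K_g\geq K_0$ and $K_g\not\equiv K_0$. For any $p\in\Sp$, $y_0\in N$ and any linear isometric map $\iota:T_p\Sp\to T_{y_0}N$, there is a $C^{1,1}$ isometric immersion $\vr:(\Sp,g)\to N$ with $\vr(p)=y_0$, $d\vr_p=\iota$ and $h\geq0$ almost everywhere. It is smooth on $\{K_g>K_0\}$. It is an embedding if the injectivity radius of $N$ is at least $\pi/\sqrt{K_0}$, read as $\infty$ when $K_0\leq0$.
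\end{theo}

Guan and Lu \cite{GLu} proved the degenerate curvature estimate when a suitable convex function is available, and also for sufficiently pinched positive ambient curvature. For $K_0\leq0$ the existence statement follows by combining their work with Pogorelov's. The new case is $K_0>0$, where we construct the convex function by a Jung type inequality. The degenerate results of \cite{Li} and \cite{LS} in general simply connected manifolds allow less regular metrics, but they are conditional on the principal curvatures of approximating immersions. Theorem \ref{existence} is false without the assumption $K_g\not\equiv K_0$.

Section 2 collects basic formulas. Sections 3 and 4 treat the linearized problem and the a priori estimates; their content is essentially known. Section 5 proves the stability estimate, and Section 6 proves Theorem \ref{openness} and Corollary \ref{slice}. Section 7 proves Theorem \ref{existence}. The last section gives the example with $K_g\equiv K_0$.

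\section{Basic formulas}

All objects are smooth unless otherwise stated. A dot denotes the metric $\bar g$, and $D$ its connection. Norms, traces, determinants, integrals and the connection $\nabla$ on $\Sp$ refer to $g$. We write $\|\cdot\|_p$ for the $L^p$ norm and put $\|\phi\|_{C^1}=\max(|\phi|+|\nabla\phi|)$.

For an isometric immersion $\vr$ of $g$, let $h_{ij}=D_i\nu\cdot\vr_j$. The Gauss and Codazzi equations are
\begin{equation}\label{GC}
D_i\vr_j=\Gamma_{ij}^k\vr_k-h_{ij}\nu,\qquad \det h=K_g-\bar K,\qquad h_{ij,k}-h_{ik,j}=\bar R_{\nu ijk},
\end{equation}
where $\bar K=\frac12\bar R-\overline{Ric}(\nu,\nu)$. For a function $F$ on $N$ we have
\begin{equation}\label{hess}
\nabla^2(F\circ\vr)=D^2F(d\vr,d\vr)-(DF\cdot\nu)h.
\end{equation}

Let $B^c=(\tr B)g-B$ be the cofactor of a symmetric tensor $B$. The Ricci identity gives $\dv(\nabla^2\phi)^c=-K_g\,d\phi$. Hence the vector field $V=(\nabla^2\phi)^c\nabla\phi$ satisfies
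\begin{equation}\label{V}
\dv V=2\det\nabla^2\phi-K_g|\nabla\phi|^2,\qquad
\langle V,\nabla|\nabla\phi|^2\rangle=2|\nabla\phi|^2\det\nabla^2\phi .
\end{equation}

The following path of metrics replaces the Ricci flow used in \cite{LW,Lu}.

\begin{lemm}\label{path}
Let $g_0,g_1$ be conformal metrics, and define $g_t$ by $g_t^{-1}=(1-t)g_0^{-1}+tg_1^{-1}$ for $0\le t\le1$. Then $K_{g_t}\geq(1-t)K_{g_0}+tK_{g_1}$.
\end{lemm}
\begin{proof}
With derivatives taken in $g_0$, the curvature of $v^{-1}g_0$ is
$$vK_{g_0}+\frac12\Delta v-\frac{|\nabla v|^2}{2v}.$$
This is concave in the positive function $v$.
\end{proof}

Now fix a strictly convex isometric immersion $\vr$ of $g$. For small $s_0$, the normal exponential map pulls $\bar g$ back to a metric $ds^2+\gamma_s$ on $\hat N=\Sp\times(-s_0,s_0)$, with
$$\gamma_s=g+2sh+O(s^2),\qquad D^2s=\tfrac12\p_s\gamma_s>0.$$
Let $\|\phi\|_{C^1}$ be small and put $\sigma=|\phi|+|\nabla\phi|$. The graph $x\mapsto(x,\phi(x))$ has induced metric and tangential ambient curvature
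\begin{equation}\label{graph1}
g_\phi=\gamma_\phi+d\phi^2=g+2\phi h+O(\sigma^2),\qquad \bar K_\phi=\bar K+O(\sigma).
\end{equation}
Its second fundamental form $h_\phi$ for the upward normal is the restriction of $D^2(s-\phi)/W$, where $W=|D(s-\phi)|=1+O(\sigma^2)$. Thus
\begin{equation}\label{graph2}
Wh_\phi=h-\nabla^2\phi+E,\qquad E=O(\sigma).
\end{equation}
These bounds are pointwise, and their constants depend only on $\vr$ and $N$.

For a vector field $u$ on $\Sp$ with $|u|\le1$, let $\psi=\exp u$ be the map $x\mapsto\exp_xu(x)$. Let $A$ be $d\psi$ followed by parallel transport back along the geodesic $\exp_x(tu)$. The Jacobi equation gives
\begin{equation}\label{A}
A=I+\nabla u+O\big(|u|^2(1+|\nabla u|)\big).
\end{equation}

\begin{lemm}\label{conf}
Suppose that $\psi=\exp u$ is a diffeomorphism and $\psi^*g=\mu(g+S)$, where $\mu$ is a positive function and $|S|\leq\frac12$. Then
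$$\|\nabla u\|_4\leq C\big\|(|S|+|u|)(1+|\nabla u|)\big\|_4,$$
where $C$ depends only on $g$.
\end{lemm}
\begin{proof}
Since $\psi$ is homotopic to the identity, $\det A>0$. Hence $A=\sqrt\mu\,R(I+S)^{1/2}$ with $R$ a rotation, and the trace-free symmetric part of $A$ is $O(|A||S|)$. By \eqref{A}, the trace-free symmetric part $\mathcal{C}u$ of $\nabla u$ is $O((|S|+|u|)(1+|\nabla u|))$. The operator $\mathcal{C}$ is elliptic, so $\|\nabla u\|_4\leq C(\|\mathcal{C}u\|_4+\|u\|_4)$.
\end{proof}

\section{The linearized problem}

The results of this section go back to \cite{P,La}; see \cite{LW} for warped products. We include proofs in the form we need. Let $\vr$ be strictly convex. A variation $\tau=d\vr(v)+\phi\nu$ changes the induced metric by $2q$, where
\begin{equation}\label{lin}
\Sym\nabla v+\phi h=q.
\end{equation}
Let $\mathcal K$ be the space of tangential parts $v$ of solutions with $q=0$. Note that $v$ determines $\phi$. Let $\Pi$ be the $L^2$ projection onto $\mathcal K$.

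\begin{lemm}\label{LE}
Equation \eqref{lin} is solvable for every symmetric tensor $q$, and $\dim\mathcal K=6$. Every solution satisfies
\begin{equation}\label{linest}
\|v\|_{H^1}+\|\phi\|_2\leq C(\|q\|_2+\|\Pi v\|_2).
\end{equation}
A solution with $q=0$ is zero if $v$ vanishes at three points, or if $\tau$ and $D\tau$ vanish at one point.
\end{lemm}
\begin{proof}
Let $z$ be an isothermal coordinate for $h$. A real symmetric tensor is a multiple of $h$ exactly when its $\bar z\bar z$ component vanishes. So, with $b=g(v,\p_{\bar z})$, eliminating $\phi$ from \eqref{lin} gives
$$\p_{\bar z}b-\Gamma^{\bar z}_{\bar z\bar z}\,b-\Gamma^{z}_{\bar z\bar z}\,\bar b=q_{\bar z\bar z}.$$
The left side is a real linear Cauchy--Riemann operator on the sections $b\,d\bar z$ of a line bundle of degree $2$. By the Riemann--Roch theorem \cite[Appendix C]{MS}, its real index is $6$. By the similarity principle \cite[Section 2.3]{MS}, a nonzero element of the kernel has isolated zeros, and the index of each zero equals its order of vanishing. These orders therefore add up to $2$.

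Consequently evaluation at three points is injective on the kernel. Hence the kernel has dimension $6$ and the cokernel is zero. The elliptic estimate and the formula $\phi=\tr(q-\nabla v)/\tr h$ give \eqref{linest}.

If $q=0$ and $\tau,D\tau$ vanish at $p$, then $v,\nabla v,\phi,\nabla\phi$ vanish at $p$. There $v_{i,jk}$ is symmetric in $j,k$, and it is antisymmetric in $i,j$ by \eqref{lin}. So it is zero. Thus $b$ vanishes to order at least $3$, and $b\equiv0$.
\end{proof}

Fix $p\in\Sp$ and a basis $e_1,e_2$ of $T_p\Sp$. Let $J(\vr)$ be the orthonormal frame at $\vr(p)$ obtained from $d\vr(e_1),d\vr(e_2),\nu$ by the Gram--Schmidt process. It is a point of the six dimensional orthonormal frame bundle $\mathcal F$ of $N$.

\begin{prop}\label{local}
In the $C^\infty$ topology, $\mathcal P(\vr)=(\vr^{\,*}\bar g,J(\vr))$ is a local diffeomorphism from the space of strictly convex immersions to $\{\text{metrics on }\Sp\}\times\mathcal F$.
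\end{prop}
\begin{proof}
We use the Nash--Moser theorem \cite[Theorem III.1.1.1]{H}: a smooth tame map is a local diffeomorphism if its derivatives are invertible on an open set and their inverses form a smooth tame family.

The value $\mathcal P(\vr)$ determines the $1$-jet of $\vr$ at $p$. So a variation in the kernel of $d\mathcal P$ has $\tau(p)=0$ and $D\tau(p)=0$, and it vanishes by Lemma \ref{LE}. Thus $dJ$ maps the six dimensional space of homogeneous solutions isomorphically onto the tangent space of $\mathcal F$. As \eqref{lin} is always solvable, $d\mathcal P$ is invertible at every strictly convex immersion.

For tameness, eliminate $\phi$ from \eqref{lin} by taking the trace in a fixed metric. This gives an elliptic operator for $v$ between fixed bundles, with coefficients depending on the $2$-jet of $\vr$. Together with evaluation at three fixed points, it is invertible. By \cite[Section II.3.3]{H} its inverse is a smooth tame family. Now $\phi$ is a differential expression in $\vr,v,q$. Prescribing $dJ(\tau)$ instead of the three values of $v$ only requires inverting a $6\times6$ matrix which depends smoothly on $\vr$. Hence $(d\mathcal P)^{-1}$ is smooth tame.
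\end{proof}

\section{The a priori estimates}

The first assertion below is the two dimensional case of the estimate of Guan and Lu \cite[Theorem 2]{GLu}.

\begin{prop}\label{apriori}
Consider strictly convex immersions $\vr$ with images in a fixed compact subset of $N$, and with induced metrics $g$ in a fixed $C^\infty$ compact family. Suppose that for each of them there is a function $\Phi$ on $\Sp$ with
\begin{equation}\label{Phi}
\|\Phi\|_{C^1}\leq C_1,\qquad \nabla^2\Phi\geq c_1g-C_1h,
\end{equation}
where $c_1,C_1>0$ are fixed. Then $h$ is uniformly bounded. If in addition $\det h\geq c_2>0$ on a fixed open set $U$, then all derivatives of $\vr$ are uniformly bounded on compact subsets of $U$.
\end{prop}
\begin{proof}
Let $\kappa_1\geq\kappa_2$ be the principal curvatures. By \eqref{GC}, $Q=\kappa_1\kappa_2$ is bounded. We work at a maximum point of $\log\kappa_1+a\Phi$, where $a\geq1$; the constants $C$ do not depend on $a$. We may assume $\kappa_1\geq\max(1,2\kappa_2)$ there, since otherwise $\kappa_1$ is already bounded. In a principal frame,
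$$(\kappa_1)_{,ii}\geq h_{11,ii},\qquad h_{11,i}=-a\kappa_1\Phi_i=O(a\kappa_1).$$
The Codazzi equation and the Ricci identity give
$$h_{12,1}=h_{11,2}+O(1),\qquad h_{11,22}=h_{22,11}+O(\kappa_1).$$
Differentiating $Q=K_g-\frac12\bar R+\overline{Ric}(\nu,\nu)$, we get $|Q_1|\leq C\kappa_1$ and
$$|Q_{,11}|\leq C(\kappa_1^2+|h_{11,1}|+|h_{12,1}|)\leq C(\kappa_1^2+a^2).$$
From $Q_1=\kappa_2h_{11,1}+\kappa_1h_{22,1}$ we obtain $|h_{22,1}|\leq C(1+a/\kappa_1)$. Also
$$Q_{,11}=\kappa_2h_{11,11}+\kappa_1h_{22,11}+2h_{11,1}h_{22,1}-2h_{12,1}^2 .$$
So the operator $L=\kappa_2\nabla_1\nabla_1+\kappa_1\nabla_2\nabla_2$ satisfies
$$L\kappa_1\geq 2h_{12,1}^2-C(\kappa_1^2+a^2)\geq h_{11,2}^2-C(\kappa_1^2+a^2).$$
Since $L\Phi\geq c_1\kappa_1-2C_1Q$, it follows that
$$0\geq \frac{L\kappa_1}{\kappa_1}-\frac{\kappa_2h_{11,1}^2}{\kappa_1^2}-\frac{h_{11,2}^2}{\kappa_1}+aL\Phi\geq(ac_1-C)\kappa_1-Ca^2.$$
Taking $a$ large bounds $h$. By \eqref{GC} it also bounds $\vr$ in $C^2$.

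In coordinates of $N$, the surface is now locally the graph of a function $\varphi(y)$ over a disc of uniform size. The function $\varphi$ and the change of parameter $x(y)$ are bounded in $C^2$. The Gauss equation takes the form
$$\det\big(\p^2\varphi+B(y,\varphi,\p\varphi)\big)=b_1(y,\varphi,\p\varphi)K_g(x(y))+b_2(y,\varphi,\p\varphi)$$
with smooth $B,b_1,b_2$, and it is uniformly elliptic on $U$. Nirenberg's interior estimate for elliptic equations in two variables \cite{N2}, \cite[Section 17.3]{GT} bounds $\varphi$ in $C^{2,\alpha}$ for some $\alpha>0$. Hence $h$ is bounded in $C^\alpha$, and $\vr$ in $C^{2,\alpha}$.

If $\vr$ is bounded in $C^{k,\alpha}$ with $k\geq2$, then so are $\varphi$ and $x(y)$. Schauder estimates for the differentiated equation bound $\varphi$ in $C^{k+1,\alpha}$, and hence $h$ in $C^{k-1,\alpha}$. The first formula in \eqref{GC} then bounds $\vr$ in $C^{k+1,\alpha}$. Induction completes the proof.
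\end{proof}

\section{The stability estimate}

In this section $\vr$ is a fixed strictly convex isometric immersion of $g$, and $h,\bar K,\Pi$ refer to it.

\begin{prop}\label{stab}
For each $\rho_0\in(0,1]$ there are $\eta_0,C_0>0$ with the following property. Let $\rho\geq\rho_0$ and $\phi$ be functions, and let $\psi=\exp u$ be a diffeomorphism. Suppose that
$$h_\phi\geq0,\qquad g_\phi=\psi^*(\rho^2g),\qquad \|\phi\|_{C^1}+\|u\|_{C^0}\leq\eta_0.$$
Put $\mathcal E=\|\rho-1\|_2+\|\nabla\rho\|_1^{1/2}+\|\Pi u\|_2$. Then
$$\|\phi\|_{H^1}+\|u\|_{H^1}\leq C_0\mathcal E,\qquad \|\phi\|_{C^1}+\|u\|_{C^0}\leq C_0\mathcal E^{1/4}.$$
\end{prop}

Convexity bounds $\nabla^2\phi$ from one side only. The next lemma shows that this is enough to control the error terms.

\begin{lemm}\label{weight}
Suppose that $\|\phi\|_{C^1}\leq\eta\leq1$ and $P=\Lambda g-\nabla^2\phi\geq g$ for a constant $\Lambda$. Put $\Theta=\det P$. Then $1+|\nabla^2\phi|\leq C\Theta$, and
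$$\int|\nabla\phi|^2\Theta\leq C\int|\nabla\phi|^2,\qquad \int\phi^2\Theta\leq C\int\phi^2+C\eta\int|\nabla\phi|^2,$$
where $C$ depends only on $g$ and $\Lambda$.
\end{lemm}
\begin{proof}
The eigenvalues of $P$ are at least $1$, so $1+|\nabla^2\phi|\leq C\tr P\leq2C\Theta$. Integrating
$$\dv(|\nabla\phi|^2\nabla\phi)=(4\Lambda-\tr P)|\nabla\phi|^2-2P(\nabla\phi,\nabla\phi)$$
gives $\int|\nabla\phi|^2\tr P\leq4\Lambda\int|\nabla\phi|^2$. Hence
\begin{equation}\label{w1}
\int|\nabla\phi|^2|\nabla^2\phi|\leq C\int|\nabla\phi|^2.
\end{equation}
Integrating the divergences of $|\nabla\phi|^2V$, $\phi^2V$ and $\phi^2\nabla\phi$, and using \eqref{V}, we get
\begin{align*}
4\int|\nabla\phi|^2\det\nabla^2\phi&=\int K_g|\nabla\phi|^4,\\
2\int\phi^2\det\nabla^2\phi&=\int K_g\phi^2|\nabla\phi|^2-2\int\phi\,(\nabla^2\phi)^c(\nabla\phi,\nabla\phi),\\
\int\phi^2\Delta\phi&=-2\int\phi|\nabla\phi|^2.
\end{align*}
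Since $\Theta=\Lambda^2-\Lambda\Delta\phi+\det\nabla^2\phi$, these identities and \eqref{w1} give both inequalities.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stab}]
The constants $C$ depend only on $\vr$, $N$ and $\rho_0$. We decrease $\eta_0$ finitely many times.

\emph{Step 1: the metric equation.} We have $\psi^*g=\mu g_\phi$ with $\mu=\rho^{-2}\circ\psi\leq\rho_0^{-2}$. So $|A|\leq C$, and \eqref{A} gives $|\nabla u|\leq C$. Lemma \ref{conf}, with $S=g_\phi-g=O(\sigma)$, yields
\begin{equation}\label{L4}
\|\nabla u\|_4^2\leq C\big\|\sigma+|u|\big\|_4^2\leq C\eta_0(\|\phi\|_{H^1}+\|u\|_2).
\end{equation}
Expanding $\psi^*g=\mu g_\phi$ by \eqref{A} and \eqref{graph1}, we find
$$|\Sym\nabla u-\phi h|\leq C\big(|\mu-1|+\sigma^2+|u|^2+|\nabla u|^2\big).$$
Let $dA_\phi$ be the area element of $g_\phi$. A change of variables gives
$$\int(\mu-1)^2dA\leq C\int(\mu-1)^2dA_\phi=C\int(\rho^{-2}-1)^2\rho^2dA\leq C\|\rho-1\|_2^2.$$
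We apply \eqref{linest} to $(u,-\phi)$ and use \eqref{L4}. After absorbing the small terms we obtain
\begin{equation}\label{I}
\|u\|_{H^1}+\|\phi\|_2\leq C\big(\mathcal E+\eta_0\|\nabla\phi\|_2\big).
\end{equation}

\emph{Step 2: the curvature, computed intrinsically.} Estimate \eqref{I} loses one derivative of $\phi$. To recover it, consider
$$\mathcal I=\int\phi K_{g_\phi}\,dA_\phi-\int\phi K_g\,dA.$$
Put $\chi=\phi\circ\psi^{-1}$. The curvature form of $\rho^2g$ is $(K_g-\Delta\log\rho)dA$. Therefore
$$\int\phi K_{g_\phi}\,dA_\phi=\int\chi K_g\,dA+\int\rho^{-1}\langle\nabla\chi,\nabla\rho\rangle\,dA.$$
Since $|d\phi|_{g_\phi}\leq1$, we have $|\nabla\chi|\leq\rho$. Moreover
$$\int\chi K_g\,dA=\int\phi\,(K_g\circ\psi)\det A\,dA,$$
and $(K_g\circ\psi)\det A=K_g+O(|u|+|\nabla u|)$. Hence
\begin{equation}\label{upper}
\mathcal I\leq\|\nabla\rho\|_1+C\|\phi\|_2\|u\|_{H^1}.
\end{equation}

\emph{Step 3: the curvature, computed extrinsically.} Let $B=Wh_\phi=h-\nabla^2\phi+E$, so that $B\geq0$. Fix $\Lambda$, independent of $\phi$, with $h+E\leq(\Lambda-1)g$. Then $P=\Lambda g-\nabla^2\phi\geq B+g$. So Lemma \ref{weight} applies, and $0\leq\det B\leq\Theta$. The Gauss equations of the graph and of $\vr$, together with \eqref{graph1} and \eqref{graph2}, give
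\begin{align*}
K_{g_\phi}dA_\phi&=\big(\bar K+\det B+O(\sigma\Theta)\big)dA\\
&=\big(K_g-\langle h^c,\nabla^2\phi\rangle+\det\nabla^2\phi+O(\sigma\Theta)\big)dA.
\end{align*}
We multiply by $\phi$ and integrate by parts. By \eqref{V},
$$2\int\phi\det\nabla^2\phi=-\int(\nabla^2\phi)^c(\nabla\phi,\nabla\phi)+\int K_g\phi|\nabla\phi|^2 .$$
It follows that
$$\mathcal I\geq\int\Big(h-\frac12\nabla^2\phi\Big)^c(\nabla\phi,\nabla\phi)-C\int|\phi|\,\sigma\,\Theta.$$
As in the classical rigidity proofs for convex surfaces, the mean of the two second fundamental forms appears:
$$h-\tfrac12\nabla^2\phi=\tfrac12(h+B-E)\geq\tfrac14h.$$
So the first integral is at least $c\|\nabla\phi\|_2^2$, with $c>0$ depending only on $\vr$. For any $\theta>0$, Lemma \ref{weight} gives
\begin{align*}
\int|\phi|\,\sigma\,\Theta&\leq\theta\int|\nabla\phi|^2\Theta+C_\theta\int\phi^2\Theta\\
&\leq(C\theta+C_\theta\eta_0)\|\nabla\phi\|_2^2+C_\theta\|\phi\|_2^2.
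\end{align*}
We choose first $\theta$ and then $\eta_0$ small. With \eqref{upper} we get
\begin{equation}\label{II}
\|\nabla\phi\|_2\leq C\big(\mathcal E+\|\phi\|_2+\|u\|_{H^1}\big).
\end{equation}

\emph{Step 4: conclusion.} For small $\eta_0$, \eqref{I} and \eqref{II} give the $H^1$ estimate. The functions $\phi$ and $|u|$ are uniformly bounded and uniformly Lipschitz. On a surface this implies
$$\|\phi\|_{C^0}^2+\|u\|_{C^0}^2\leq C(\|\phi\|_2+\|u\|_2)\leq C\mathcal E.$$
Since $\nabla^2\phi\leq\Lambda g$, Taylor's formula along the geodesic from $x$ in the direction $-\nabla\phi(x)$ gives
$$t|\nabla\phi(x)|\leq2\|\phi\|_{C^0}+\tfrac12\Lambda t^2\qquad\text{for all }t>0.$$
Hence $|\nabla\phi|^2\leq4\Lambda\|\phi\|_{C^0}\leq C\mathcal E^{1/2}$. This proves the second estimate when $\mathcal E\leq1$, and it is trivial otherwise.
\end{proof}

\section{The openness}

We use the following case of Yamaguchi's fibration theorem \cite{Y}. It is not needed if $\tilde g$ is assumed to be close to $g$ in $C^0$.

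\begin{theo}[Yamaguchi]\label{Yam}
Let $g_k,g$ be smooth metrics on $\Sp$, with $K_{g_k}$ uniformly bounded below. If $(\Sp,g_k)\to(\Sp,g)$ in the Gromov--Hausdorff sense, then there are diffeomorphisms $T_k$ with $T_k^*g_k\to g$ in $C^0$.
\end{theo}

Indeed, for large $k$ the fibration theorem provides $C^1$ fibrations $(\Sp,g_k)\to(\Sp,g)$ which change the lengths of horizontal vectors by a factor $1+o(1)$. In equal dimensions they are coverings, hence diffeomorphisms. We take for $T_k$ smooth $C^1$ approximations of their inverses.

\begin{lemm}\label{gauge}
Suppose that $d_{g_k}\to d_g$ uniformly and that $K_{g_k}$ is uniformly bounded below. After passing to a subsequence, there are diffeomorphisms $F_k$ converging uniformly to the identity and a constant $\rho_0\in(0,1]$ such that
$$F_k^*g_k=\rho_k^2g,\qquad\rho_k\geq\rho_0,\qquad\|\rho_k-1\|_2+\|\nabla\rho_k\|_1\to0.$$
\end{lemm}
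\begin{proof}
The maps of Theorem \ref{Yam} satisfy $d_g(T_kx,T_ky)\to d_g(x,y)$ uniformly. So a subsequence converges uniformly to an isometry $T$ of $g$. Replacing $T_k$ by $T_k\circ T^{-1}$, we may assume $T_k\to\mathrm{id}$. It is therefore enough to treat the case $g_k\to g$ in $C^0$.

By uniformization there are orientation preserving diffeomorphisms $F_k$, fixing three given points, with $F_k^*g_k=\rho_k^2g$. Then $F_k^*g=\rho_k^2(g+S_k)$ with $S_k\to0$ uniformly. Thus the $F_k$ are normalized quasiconformal maps of $(\Sp,g)$ whose dilatations tend to $1$. By the compactness theorem for such maps \cite[Chapter II, \S5]{LV}, they converge uniformly to the identity.

Write $F_k=\exp u_k$ with $u_k\to0$ uniformly. Lemma \ref{conf} gives $\|\nabla u_k\|_4\leq o(1)(1+\|\nabla u_k\|_4)$, so $\|\nabla u_k\|_4\to0$. By \eqref{A}, $A_k\to I$ in $L^4$. Since $|A_k|^2=\rho_k^2(2+\tr S_k)$, we conclude that $\rho_k\to1$ in $L^4$.

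Put $w_k=\log\rho_k$, and let $\bar w_k$ be its mean. The curvature bound gives
\begin{equation}\label{lap}
\Delta w_k=K_g-(K_{g_k}\circ F_k)\rho_k^2\leq C(1+\rho_k^2).
\end{equation}
Since $\int\Delta w_k=0$, the functions $\Delta w_k$ are bounded in $L^1$. The Green operator is compact from $L^1$ to $W^{1,4/3}$, so $w_k-\bar w_k$ is precompact in $W^{1,4/3}$. As $w_k\to0$ in measure, every limit of $w_k-\bar w_k$ is a constant, and hence zero. Therefore $\bar w_k\to0$ and
$$\|\nabla\rho_k\|_1\leq\|\rho_k\|_4\|\nabla w_k\|_{4/3}\to0.$$
Finally, let $\mathcal G\geq0$ be a Green function of $-\Delta$. By \eqref{lap},
$$w_k(x)-\bar w_k\geq-C\|\mathcal G(x,\cdot)\|_2\,\|1+\rho_k^2\|_2\geq-C.$$
This gives the lower bound for $\rho_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{openness}]
Decreasing $\delta$, we may assume $K_g\geq\bar K+\delta$. Let $g_k$ be any sequence with $d_{g_k}\to d_g$ uniformly and $K_{g_k}\geq\bar K+\delta$. It suffices to prove the conclusion for some $k$, and we are free to decrease $\eta$. Take $F_k,\rho_k,\rho_0$ from Lemma \ref{gauge}, and then $\eta_0,C_0$ from Proposition \ref{stab}. We assume $\eta\leq\eta_0$. The further smallness conditions on $\eta$ below depend only on $\vr$, $N$ and $\delta$. Choose $\beta>0$ with $C_0(2\beta)^{1/4}\leq\eta/2$.

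\emph{Step 1: the path.} For $0\leq t\leq1$ define
$$\hat g_t=\hat\rho_t^{\,2}g,\qquad \hat\rho_t^{-2}=(1-t)+t\rho_k^{-2}.$$
The function $\hat\rho_t$ lies between $1$ and $\rho_k$, and
$$|\nabla\hat\rho_t|=t(\hat\rho_t/\rho_k)^3|\nabla\rho_k|\leq\rho_0^{-3}|\nabla\rho_k|.$$
Also $K_{\hat g_1}\geq\bar K\circ F_k+\delta$. By Lemmas \ref{path} and \ref{gauge}, we can fix $k$ so large that $F_k$ moves points less than $\eta/2$ and, for all $t$,
\begin{equation}\label{pathbd}
\hat\rho_t\geq\rho_0,\qquad\|\hat\rho_t-1\|_2+\|\nabla\hat\rho_t\|_1^{1/2}\leq\beta,\qquad K_{\hat g_t}\geq\bar K+\delta/2.
\end{equation}

Let $\mathcal U$ be the set of pairs $(t,\vec y)$, where $\vec y:\Sp\to\hat N$ is an isometric immersion of $\hat g_t$ of the form
$$\vec y(\psi(x))=(x,\phi(x)),\qquad h_\phi>0,\qquad \|\phi\|_{C^1}+\|u\|_{C^0}<\eta,$$
with $\psi=\exp u$ a diffeomorphism. Having this form is an open condition on $\vec y$. By Proposition \ref{local}, $\mathcal U$ is a seven dimensional manifold with local coordinates $(t,J(\vec y))$. Its boundary consists of the fibres $\mathcal U_0$ and $\mathcal U_1$ over $t=0$ and $t=1$. It is second countable, because the $C^\infty$ topology is. Define the smooth map
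$$G:\mathcal U\to\mathcal K\cong\mathbb{R}^6,\qquad G(t,\vec y)=\Pi u.$$

\emph{Step 2: the set $Z=\{\|G\|_2\leq\beta\}$ is compact.} By \eqref{pathbd} and Proposition \ref{stab},
\begin{equation}\label{half}
\|\phi\|_{C^1}+\|u\|_{C^0}\leq\eta/2\qquad\text{on }Z.
\end{equation}
By \eqref{graph1} and \eqref{pathbd}, the product of the principal curvatures of $\vec y$ at $\psi(x)$ is
$$K_{\hat g_t}(\psi(x))-\bar K_\phi(x)\geq\delta/2-C\eta\geq\delta/4$$
for small $\eta$. The form $D^2s=\frac12\p_s\gamma_s$ is uniformly positive on planes of small slope. By \eqref{hess}, the function $\Phi=s\circ\vec y$ therefore satisfies \eqref{Phi} for the immersion $\vec y$.

Since $k$ is fixed, the family $\hat g_t$ is compact in $C^\infty$. By Proposition \ref{apriori}, every sequence in $Z$ has a subsequence converging smoothly to a strictly convex isometric immersion of some $\hat g_t$. The tangent planes of the limit have slope at most $\eta/2$. So its projection to $\Sp$ is a local diffeomorphism, and hence a diffeomorphism. By \eqref{half}, the limit belongs to $Z$.

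\emph{Step 3: degree.} Proposition \ref{stab} with $\rho=1$ shows that the only zero of $G$ in $\mathcal U_0$ is the original surface $x\mapsto(x,0)$. The tangent space of $\mathcal U_0$ there consists of the homogeneous solutions $(v,\phi)$ of \eqref{lin}, and $dG(v,\phi)=-v$. Thus $G|_{\mathcal U_0}$ is a local diffeomorphism at this point. Since $Z$ is compact, every sufficiently small $\xi\in\mathcal K$ has exactly one preimage in $\mathcal U_0$.

By Sard's theorem we can choose such a $\xi$, with $\|\xi\|_2<\beta$, to be a regular value of both $G$ and $G|_{\p\mathcal U}$. Then $G^{-1}(\xi)$ is a compact one dimensional manifold whose boundary is its intersection with $\mathcal U_0\cup\mathcal U_1$. The number of boundary points is even. Hence $G^{-1}(\xi)$ contains a point $(1,\vec y)$.

Since $\hat g_1=F_k^*g_k$, the map $\vr_\phi\circ\psi^{-1}\circ F_k^{-1}$ is a strictly convex isometric immersion of $g_k$ into $N$. By \eqref{half} it has the required form. If $\vr$ is an embedding and $s_0$ is small, then $\hat N$ is embedded in $N$, and so is the graph.
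\end{proof}

\begin{proof}[Proof of Corollary \ref{slice}]
The slice $r=r_0$ has $h=\frac{f(r_0)}{r_0}g>0$, and $\bar K$ is the constant $(1-f^2(r_0))/r_0^2$. So the curvature condition in \eqref{hyp} is invariant under diffeomorphisms. By Theorem \ref{Yam}, some pullback of $\tilde g$ is as close to $g$ in $C^0$ as we wish when $\epsilon$ is small. Theorem \ref{openness} applies to it, and normal graphs over the slice are radial graphs.
\end{proof}

\section{The existence theorem}

To prove Theorem \ref{existence} we must find the function $\Phi$ in \eqref{Phi} when $K_0>0$. We normalize $K_0=1$ and use the standard comparison theorems \cite{CE}. The next two lemmas adapt an idea from the proof of the Kirszbraun theorem by Lang and Schroeder \cite{LaS}. Here we need a strictly positive lower bound, and we have no control of the injectivity radius.

\begin{lemm}\label{energy}
Suppose that $K_g\geq1$ and $\operatorname{diam}(\Sp,g)\leq\ell<\pi$. For any points $x_1,\dots,x_4$ and positive weights $a_i$ with $\sum a_i=1$,
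$$\sum_{i,j}a_ia_j\cos d_g(x_i,x_j)\geq\cos^4(\ell/2).$$
\end{lemm}
\begin{proof}
Consider two points $x,y$ at distance $l$, with weights $a,b>0$. Define $c>0$ and $s\in[0,l]$ by $ce^{is}=a+be^{il}$. Then
$$c^2=a^2+b^2+2ab\cos l,\qquad c\geq(a+b)\cos(\ell/2).$$
Let $z$ be the point at distance $s$ from $x$ on a minimizing geodesic to $y$. For every point $w$, Toponogov's theorem gives
$$\sin l\,\cos d_g(z,w)\leq\sin(l-s)\cos d_g(x,w)+\sin s\,\cos d_g(y,w).$$
Since $c\sin(l-s)=a\sin l$ and $c\sin s=b\sin l$, we obtain
$$c\cos d_g(z,w)\leq a\cos d_g(x,w)+b\cos d_g(y,w).$$
This also holds when $l=0$. So replacing the two weighted points by $z$ with weight $c$ does not increase the double sum. We merge $x_1$ with $x_2$, then $x_3$ with $x_4$, and then the two new points. A single point of weight at least $\cos^2(\ell/2)$ remains.
\end{proof}

Let $N$ be complete with sectional curvature at most $1$. A \emph{lift} of a $C^1$ map $\vr:\Sp\to N$ consists of a point $o\in N$ and a continuous map $Y:\Sp\to T_oN$ with $\exp_oY=\vr$ and $\max|Y|<\pi$. Let $R(\vr)$ be the infimum of $\max|Y|$ over all lifts, and put $R(\vr)=\pi$ if there is none.

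\begin{lemm}\label{radius}
The function $R$ is continuous in the $C^1$ topology, and the infimum is attained when $R<\pi$. If $\vr$ is an isometric immersion of a metric as in Lemma \ref{energy} and $R(\vr)\leq\pi/2$, then
$$\cos R(\vr)\geq\cos^2(\ell/2).$$
\end{lemm}
\begin{proof}
By Rauch's theorem, $(o,y)\mapsto(o,\exp_oy)$ is a local diffeomorphism on $\{|y|<\pi\}$. So lifts persist under small changes of $o$ and $\vr$, and $R$ is upper semicontinuous. Rauch's theorem also shows that the map
$$X=\Big(\cos|Y|,\ \frac{\sin|Y|}{|Y|}\,Y\Big):\Sp\to\mathbb{S}^3\subset\mathbb{R}\oplus T_oN$$
satisfies $|dX(v)|\leq|d\vr(v)|$ for all $v$. For $\theta>0$, the lifts with $|Y|\leq\pi-\theta$ of a $C^1$ convergent sequence are therefore uniformly Lipschitz. Their base points stay in a compact set. The Arzel\`a--Ascoli theorem gives lower semicontinuity and attainment.

For the last assertion, take an optimal lift and put $R=R(\vr)>0$. We claim that $0$ lies in the convex hull of $M=\{Y(x):|Y(x)|=R\}$. Otherwise there is $e\in T_oN$ with $y\cdot e>0$ on $M$. Move $o$ with velocity $e$ and continue the lift. By the first variation formula, the derivative of $\frac12|Y(x)|^2$ is $-Y(x)\cdot e$. So $\max|Y|$ decreases, which is impossible.

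By Carath\'eodory's theorem there are points $x_1,\dots,x_4$, not necessarily distinct, and positive weights of sum $1$, with $|Y(x_i)|=R$ and $\sum a_iY(x_i)=0$. Since $X$ is $1$-Lipschitz, Lemma \ref{energy} gives
$$\cos^2R=\Big|\sum_ia_iX(x_i)\Big|^2\geq\sum_{i,j}a_ia_j\cos d_g(x_i,x_j)\geq\cos^4(\ell/2).$$
As $\cos R\geq0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
If $K_0>0$ we rescale so that $K_0=1$.

\emph{Step 1: the family.} Take a small geodesic sphere through $y_0$ which is tangent there to $\iota(T_p\Sp)$. It is embedded and strictly convex, and its Gauss curvature exceeds $K_0$. By uniformization it has a parametrization $\vr_0$ whose induced metric $g_0$ is conformal to $g$. After composing with a conformal automorphism, possibly orientation reversing, we may assume that $\vr_0(p)=y_0$ and that $(d\vr_0)_p$ is a positive multiple of $\iota$.

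Join $g_0$ to $g_1=g$ by the path of Lemma \ref{path}. Then
\begin{equation}\label{Kt}
K_{g_t}-K_0\geq(1-t)(K_{g_0}-K_0)+t(K_g-K_0).
\end{equation}
Put $\ell=\max_t\operatorname{diam}(\Sp,g_t)$. If $K_0=1$, none of these metrics is the unit sphere, so $\ell<\pi$ by the maximal diameter theorem.

By Proposition \ref{local}, $\vr_0$ extends to a unique continuous family of strictly convex immersions with $\mathcal P(\vr_t)=(g_t,J(\vr_0))$. Let $[0,T)$, $0<T\leq1$, be the maximal half-open interval on which it exists. All the images lie in the closed ball of radius $\ell$ about $y_0$, which is compact.

\emph{Step 2: a uniform curvature bound.} If $K_0\leq0$, then $\exp_{y_0}$ is a covering. Lift $\vr_t$ to $Y_t$ with $Y_t(p)=0$, so that $|Y_t|\leq\ell$. By Hessian comparison and \eqref{hess}, the function $\Phi=\frac12|Y_t|^2$ satisfies $\nabla^2\Phi\geq g_t-\ell h_t$.

If $K_0=1$, then $R(\vr_0)<\pi/2$. By Lemma \ref{radius}, the continuous function $R(\vr_t)$ never takes the value $\pi/2$. Hence $\cos R(\vr_t)\geq\cos^2(\ell/2)$ on $[0,T)$. Let $(o_t,Y_t)$ be an optimal lift. In the metric $\exp_{o_t}^*\bar g$ on $\{|y|<\pi\}$, the Hessian of $-\cos|y|$ is at least $\cos|y|$ times the metric. So $\Phi=-\cos|Y_t|$ satisfies
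$$\nabla^2\Phi\geq\cos^2(\ell/2)\,g_t-h_t.$$
In both cases Proposition \ref{apriori} bounds $h_t$ uniformly on $[0,T)$.

\emph{Step 3: the limit.} We have $\det h_t\geq K_{g_t}-K_0$. Suppose $T<1$. By \eqref{Kt} and Proposition \ref{apriori}, some sequence $\vr_{t_k}$ with $t_k\to T$ converges smoothly to a strictly convex immersion. Proposition \ref{local} at this limit extends the family beyond $T$, a contradiction. So $T=1$.

Now some sequence $\vr_{t_k}$ with $t_k\to1$ converges in $C^1$ and weakly$^*$ in $W^{2,\infty}$. The limit $\vr$ is a $C^{1,1}$ isometric immersion of $g$ with $h\geq0$ almost everywhere. Each $(d\vr_t)_p$ is a positive multiple of $\iota$, so $d\vr_p=\iota$. By \eqref{Kt} and Proposition \ref{apriori}, $\vr$ is smooth on $\{K_g>K_0\}$.

\emph{Step 4: embeddedness.} Assume the bound on the injectivity radius. By Step 2, each $\vr_t$ lies in a closed ball of a fixed radius less than $\pi/(2\sqrt{K_0})$. Such balls are strongly convex. Embeddedness holds at $t=0$ and is an open condition. So it suffices to show that an immersion $\vr$ which is a $C^1$ limit of embeddings $\vr_{t_k}$ is injective.

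Each $\vr_{t_k}$ bounds a connected, locally convex domain in its ball, and this domain is therefore convex. Let $\Omega$ be the union of the minimizing segments between points of $\vr(\Sp)$. In the limit we get
\begin{equation}\label{supp}
\exp_{\vr(x)}^{-1}(y)\cdot\nu(x)\leq0\qquad\text{for all }x\in\Sp,\ y\in\Omega.
\end{equation}
The image of $\vr$ also lies in a ball of the above kind. Let $\vr(x_0)$ be farthest from its centre, and let $y_1\neq\vr(x_0)$ be a point of the image. Since distance spheres are strictly convex, the segment from $y_1$ to $\vr(x_0)$ is transversal to $d\vr(T_{x_0}\Sp)$. The segments from $y_1$ to $\vr(x)$, for $x$ near $x_0$, thus cover an open set.

So $\Omega$ has an interior point $z$, and \eqref{supp} is strict at $y=z$. This means that $\vr$ avoids $z$ and is transversal to the segments from $z$. Its radial projection to the unit sphere of $T_zN$ is then a local diffeomorphism between $2$-spheres, hence injective. So $\vr$ is injective.
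\end{proof}

\section{An example}

Let $N=\Sp\times\mathbb{R}$ be the product of the unit sphere and a line. Its sectional curvature is at most $K_0=1$. The following fact shows that Theorem \ref{existence} fails for $K_g\equiv1$ whenever $\iota$ is not horizontal. For smooth surfaces in this space, related integral formulas appear in Torralbo--Urbano \cite{TU}.

\begin{prop}
Every $C^{1,1}$ isometric immersion of the unit sphere into $\Sp\times\mathbb{R}$ has constant height.
\end{prop}
\begin{proof}
Approximate the immersion by smooth ones in $C^1\cap W^{2,2}$. Their curvature forms converge as distributions, and $\det h$ converges in $L^1$. So the Gauss equation holds almost everywhere.

Let $z$ be the height and put $t=|\nabla z|^2$. Then $\bar K=(\p_z\cdot\nu)^2=1-t$, so $\det h=t$. By \eqref{hess}, $\det\nabla^2z=t(1-t)$. For a smooth function $\zeta$, integrating $\dv(\zeta(t)V)$ with $\phi=z$ in \eqref{V} gives
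$$\int\Big(\zeta(t)(2\det\nabla^2z-t)+2t\zeta'(t)\det\nabla^2z\Big)=0.$$
This identity extends to $z\in C^{1,1}$ by the same approximation. For $\zeta=(t+\epsilon)^{-1/2}$ it reads
$$\int\Big(\frac{t(1-2t)}{(t+\epsilon)^{1/2}}-\frac{t^2(1-t)}{(t+\epsilon)^{3/2}}\Big)=0.$$
As $\epsilon\to0$, dominated convergence gives $\int t^{3/2}=0$. Hence $z$ is constant.
\end{proof}

\end{document}
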